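# Three-dimensional evolution of distorted black holes: proof of convergence with excision of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the evolution of black hole initial data with the full nonlinear vacuum Einstein equations on a 3D Cartesian grid. We prove that an explicit finite difference scheme converges pointwise, at its design order, in any compact region with a spacelike outflow boundary on which the exact solution is smooth. No symmetry is assumed. The excised regions are staircase approximations to surfaces of arbitrary shape, which may move and merge. With simple safeguards the values at excised points are arbitrary, and the error they cause falls off exponentially with the number of cells from the boundary. When the truncation error of the undistorted hole is subtracted, a scheme of order $P$ and spacing $h$ gives each $(\ell,m)$ waveform with error at most $C|a|h^P$, where $a$ is the distortion amplitude. Weak signals therefore meet no error floor. We verify the hypotheses for any prescribed evolution time and sufficiently small Brill wave distortions. The results are analytic, and no simulations are reported.

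## I. Introduction

Camarda and Seidel [1] showed that a black hole distorted by a Brill wave can be evolved in 3D Cartesian coordinates, and that its $\ell=2,4,6$ waveforms can be recovered. Their evidence was agreement with an axisymmetric code, for three data sets and times up to about $40M$. They also found a spurious $\ell=m=4$ signal, and an offset in $\ell=6$ that did not decrease with the amplitude.

Practice has since advanced greatly. Excision extended such evolutions [2], binary mergers became routine [3], and nonlinear ringdown modes have been measured [4]. The accuracy of these calculations is still established by resolution studies and comparisons between codes.

A proof of convergence faces three difficulties at the excision boundary. First, on a Cartesian grid this boundary is an irregular, moving staircase [5], whose faces need not be spacelike. Second, difference schemes do not respect the horizon, since with centered differences the shortest waves travel backwards. Third, boundary errors alter the metric, and with it the characteristic speeds that should confine them.

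Calabrese *et al.* [6] proved stability for linear systems with a cube excised. In Kerr–Schild coordinates, however, a spacelike cube exists only for very small spin [7]. Thornburg [8] noted that it was unclear whether these methods extend to a staircase sphere, and turned to multiple patches. Other results concern linear model problems [9,10], the continuum equations with a smoothed interior [11], or spherical symmetry [12].

In numerical analysis, Strang [13] derived nonlinear convergence from linearized stability in the absence of boundaries. Michelson [14] treated boundaries, assuming that the linearized scheme is stable. Kreiss and Lundqvist [15], and Boutin and Coulombel [16], showed for linear transport in one dimension that wrong outflow values produce only a thin layer.

In this paper we prove convergence for the nonlinear, fully discrete 3D problem with staircase excision. To our knowledge this is the first convergence theorem for a nonlinear black hole evolution with excision and without symmetry. Neither stability of the boundary treatment nor smoothness of the numerical solution near the boundary is assumed.

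We use Strang's expansion, a Runge–Kutta stability theorem of Sun and Shu [17], and the background subtraction of East and Pretorius [18]. Exponential weights are a familiar tool for localizing errors [19]. The new step is a weighted estimate in which the outflow supplies damping of order $1/h$. This damping overcomes the growth caused by a numerical metric that is rough on the grid scale.

Section II describes the initial data. In Section III we define the scheme, prove the convergence of the metric functions, place the excision surface behind the horizon, and treat the waveforms. Section IV gives conclusions and limitations.

## II. Initial Data

Our theorem applies to general data. The main example is the time symmetric family of Refs. [1,20],

$$
d\ell^2=\tilde\psi^4\left[e^{2q}(d\eta^2+d\theta^2)+\sin^2\theta\,d\phi^2\right],\qquad |x|=\tfrac M2e^\eta . \tag{1}
$$

Here $q=a\,G(\eta)\sin^n\theta$, where $G$ is a sum of two Gaussians and $n\ge2$ is even.

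We need these data to depend smoothly on $a$. Let $\Delta$ be the Laplacian of $\mathbb R\times S^2$, and put $V=(q_{\eta\eta}+q_{\theta\theta})/4$ and $\tilde\psi=\sqrt{2M}\cosh(\eta/2)+\xi$. The Hamiltonian constraint becomes

$$
\left(-\Delta+\tfrac14-V\right)\xi=\sqrt{2M}\,V\cosh(\eta/2).
$$

The operator $-\Delta+\frac14:H^2\to L^2$ is invertible, and $V$ is proportional to $a$ with Gaussian decay. For small $|a|$, a Neumann series and elliptic regularity give a solution that is smooth in position and in $a$, with $\tilde\psi>0$. At $a=0$ it is Schwarzschild.

## III. Evolution of the Initial Data Sets

### A. Numerical scheme

*The equations.* We use the generalized harmonic gauge $\Box_gx^\mu=H^\mu(t,x)$, with $H^\mu$ prescribed [21]. The vacuum equations then give $g^{\mu\nu}\partial_\mu\partial_\nu g$ as a function of $(t,x,g,\partial g)$, where $g$ is the array of ten Cartesian components.

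In terms of the lapse, shift and 3-metric, define the orthonormal frame $E_0=\alpha^{-1}(\partial_t-\beta^j\partial_j)$, $E_I=(\gamma^{-1/2})_I{}^j\partial_j$. Put $\Pi=E_0g$, $\Phi_I=E_Ig$ and $u=(g,\Pi,\Phi_I)\in\mathbb R^{50}$. Up to terms containing no derivatives of $u$, we have $E_0g=0$, $E_0\Pi=\sum_IE_I\Phi_I$ and $E_0\Phi_I=E_I\Pi$. Hence

$$
\partial_tu=A^j(t,x,u)\,\partial_ju+F(t,x,u),\qquad A^j=\beta^j+\alpha\sum_IE_I^jS_I, \tag{2}
$$

where $S_I$ is the constant symmetric matrix coupling $\Pi$ to $\Phi_I$.

*Computational domain and boundaries.* We work in a periodic box, with lengths in units of $M$. A smooth function $f(t,x)$, negative near the faces of the box, defines

$$
\Omega=\{0\le t\le T,\ f\ge0\}.
$$

The set $f=0$ includes both the excision surfaces and an outer boundary that moves inward. Our hypothesis is the following.

**(E)** There is a smooth vacuum solution $u$ of (2) on $\Omega$. On $f=0$, the covector $df$ is timelike and $f$ decreases toward the future.

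We extend $u$ smoothly outside $\Omega$ in any way. The spatial gradient of $f$ may vanish on $f=0$, so the excised regions may change topology.

The eigenvalues of $A^j\partial_jf$ are $\beta^j\partial_jf$ and $\beta^j\partial_jf\pm\alpha|\nabla f|_\gamma$. Thus (E) gives $\epsilon,f_0>0$ such that, for states near the solution,

$$
\partial_tf-A^j\partial_jf\le-\epsilon\qquad\text{where } |f|\le f_0. \tag{3}
$$

*The plain scheme.* Let $h$ be the grid spacing, $k=\nu h$ the time step, and $t_n=nk$. Let $\delta_j$ be the undivided forward difference, so that $1+\delta_j$ is a shift by one cell. We use centered derivatives of order $2p$ and Kreiss–Oliger dissipation with any fixed $\sigma>0$:

$$
D_j=\frac1h\sum_{|m|\le p}c_m(1+\delta_j)^m,\qquad Q=\frac\sigma h\sum_j(\delta_j^T\delta_j)^{p+1}.
$$

Here $c_{-m}=-c_m$ and $\sum mc_m=1$. Let $\mathcal S$ be one explicit Runge–Kutta step for

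$$
\dot v=A^j(t,x,Jv)\,D_jv+F(t,x,v)-Qv, \tag{4}
$$

where $J=1$ for now. Let $P$ be the smaller of $2p$ and the Runge–Kutta order.

We require the stability polynomial $\mathcal R$ of the method to be *strongly stable*. This means that for some $\nu_*>0$, every real matrix $Z$ with $Z+Z^T\le0$ and $\|Z\|\le\nu_*$ has $\|\mathcal R(Z)\|\le1$. By Ref. [17], this holds for:

- three-stage third order methods (a result due to Tadmor);
- two classical fourth order steps counted as one;
- the Taylor polynomials of degrees 7 and 11, which extrapolated Euler methods of those orders realize.

A grid point is *active* at level $n$ if $f(t_n,x)>0$. On active points we set $u^0=u(0)$ and $u^{n+1}=\mathcal Su^n$. All other points receive *ghost values*. Only those within the reach of one step from an active point are used. There are no boundary stencils. Filling the excised region with a known solution, as in Ref. [22], is a treatment of this kind.

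*The safeguarded scheme.* To allow ghost values far from the solution, we make three changes.

1. We replace $F$ by $\zeta F$, and $A^j$ by $\zeta A^j+(1-\zeta)\,b\,\partial_jf$. The smooth cutoff $\zeta(t,x,u)\in[0,1]$ equals one near the graph of the solution over $\Omega$. It has compact support in the set where (2) is defined and (3) holds. By (E), $\partial_tf<0$ wherever $f=|\nabla f|=0$. So for large $b$, after reducing $\epsilon$ and $f_0$, we have $\partial_tf-b|\nabla f|^2\le-\epsilon$ on $|f|\le f_0$. The new coefficients are bounded, with bounded derivatives, and satisfy (3) for *every* state.

2. After each step, each component is clipped to $[-B,B]$, where $B$ exceeds the size of all components of $u$.

3. We take $J=1-(1-J_0)^p$, where $J_0$ is the mean over a centered cube of $(2K+1)^3$ points and $K$ is independent of $h$. Then $Jv=v+O(h^{2p})$ for smooth $v$. Since $J_0$ is a factor of $J$, in the maximum norm

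$$
\|J\|\le2^p,\qquad\|\delta_jJ\|\le2^p/K. \tag{5}
$$

These choices use only coarse bounds on the solution and on its outflow margin.

*Background subtraction.* Let $u(a)$ be a smooth family satisfying (E) with the same $f$ and $H^\mu$, for $a$ in a compact interval containing zero. Suppose that $\bar u=u|_{a=0}$ is known. Following Ref. [18], we may add $\bar u(t_{n+1})-\mathcal S\bar u(t_n)$ to each step, before any clipping. In this variant we use $\bar u$ for the ghost values.

### B. Metric functions

**Theorem.** *Assume (E). There are constants $\nu_0,K_0,c>0$, and for each fixed $\nu\le\nu_0$ a constant $\gamma_0>0$, with the following property. Use either*

*(i) the plain scheme, with ghost values within $\gamma_0$ of $u$; or*

*(ii) the safeguarded scheme, with a fixed $K\ge K_0$ and any ghost values in $[-B,B]^{50}$.*

*Then there are smooth functions $u_P,u_{P+1},\dots$, independent of $h$ and of the ghost values, such that for every $N\ge P$ and all sufficiently small $h$,*

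$$
\Big|u^n-u-\sum_{i=P}^{N-1}h^iu_i\Big|\le C_N\left(h^N+e^{-cf/h}\right) \tag{6}
$$

*at every active point with $t_n\le T$.*

*With background subtraction, the right side of (6) may be multiplied by $|a|$. In that case $C_N$ and the bound on $h$ are independent of $a$, and the $u_i$ are smooth in $a$ and vanish at $a=0$.*

Taking $N=P$ gives the design order wherever $f\ge(P/c)\,h\ln(1/h)$. In case (ii) the ghost values may depend on the numerical solution. Any copying or extrapolation rule is therefore covered, once its output is clipped.

We now prove the theorem. In case (i) we analyze the scheme with the cutoff coefficients, $J=1$ and no clipping. We show at the end that the cutoff never acts.

Put $\mathfrak a=|a|$ when the background is subtracted, and $\mathfrak a=1$ otherwise. It suffices to treat $N\ge\max(P,4)$. Inner products and norms $\|\cdot\|$ are now plain $\ell^2$ sums over the grid, without a factor $h^3$.

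We distinguish two kinds of constants. $C_0$ depends only on $f$, the cutoff coefficients, $B$, $p$, $\sigma$ and the Runge–Kutta method. It is independent of $K$, $N$, and the parameters $\nu,\lambda,\vartheta,\mu\in(0,1]$. $C$ may depend on anything except $h$, $n$, $a$ and the ghost values. The spacing $h$ is taken small last.

#### 1. A smooth reference solution

**Lemma 1.** *There is a function $U=u+\sum_{i=P}^{2N-1}h^iu_i$, with smooth $u_i$ vanishing at $t=0$, which satisfies the unclipped update at active points up to an error $O(\mathfrak a\,kh^{2N})$.*

*Proof.* We follow Ref. [13]. For smooth $v$, define the defect

$$
\mathcal D_h[v](t)=k^{-1}\left[v(t)-\mathcal Sv(t-k)\right].
$$

Difference quotients are averages of derivatives, so the defect is smooth in $(t,x,h)$ up to $h=0$. There it equals $\mathcal D_0[v]=\partial_tv-A^j\partial_jv-F$. Where $f>0$, equation (2) holds together with all its derivatives, and the order conditions give $\mathcal D_h[u]=O(h^P)$.

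Suppose that a partial sum has defect $h^ir_i+O(h^{i+1})$ where $f>0$. The Taylor coefficient $r_i$ is smooth on the whole box. Adding $h^iu_i$ changes the defect by $h^i\mathcal D_0'[u]u_i+O(h^{i+1})$. We therefore solve $\mathcal D_0'[u]u_i=-r_i$ with zero initial data. This is a linear symmetric hyperbolic system on the periodic box, so it has a smooth solution for all time. Induction gives a defect $O(h^{2N})$.

With subtraction, apply the same argument to $\mathcal D_h[v]-\mathcal D_h[\bar u]$. Everything is smooth in $a$. At $a=0$ all $r_i$ and $u_i$ vanish, and so does the full defect. Taylor's formula in $h$ and $a$ gives the factor $|a|$. ∎

#### 2. A weighted estimate for rough coefficients

Let $f_*>0$ be a number that tends to zero with $h$. Define

$$
w=\frac1{1+e^{-\lambda(f-f_*)/h}},\qquad \Lambda=\frac\lambda h(1-w). \tag{7}
$$

As functions of $f$, these satisfy $(\ln w)'=\Lambda\le\lambda/h$ and $|(\ln\Lambda)'|\le\lambda/h$. For a spacetime displacement $\xi$ with $|\xi|\le C_0h$, and $h\le\lambda$, Taylor's formula shows that $w$ changes by the factor

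$$
1+\Lambda\,\xi\cdot\partial f+O(\lambda\Lambda|\xi|^2/h). \tag{8}
$$

Likewise, $\Lambda$ changes by a factor $1+O(\lambda)$.

In this subsection, $O(\varphi)$ denotes a difference operator that reaches at most $C_0$ cells and whose coefficients at $x$ are bounded by $C_0\varphi(x)$. Each positive function $\varphi$ that we use changes by at most a factor $C_0$ between neighboring points. These classes are therefore closed under transposition, and

$$
O(\varphi)\,O(\varphi')=O(\varphi\varphi'),\qquad|\langle v,O(\varphi)v\rangle|\le C_0\langle v,\varphi v\rangle .
$$

Fix a level $n$. For each Runge–Kutta stage $l$, let $A_l^j(x)$ be the coefficient $A^j$ evaluated at the stage time on an arbitrary grid function. The first stage time is $t_n$. Assume only that

$$
|\delta_iA_l^j|+|A_l^j-A_1^j|\le h\Gamma,\qquad\Gamma=C+\vartheta\Lambda . \tag{9}
$$

Where $f<f_*$, this permits jumps between neighbors that do not tend to zero with $h$.

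Put $L_l=A_l^jD_j-Q$. Let $\mathcal P$ be the Runge–Kutta step for the linear system with stage matrices $L_l$. Unless marked otherwise, $w$ and $\Lambda$ are evaluated at $t_n$.

**Lemma 2.** *There are $\vartheta,\lambda_0,\nu_0>0$, depending only on $C_0$ and $\epsilon$, with the following property. Let $\lambda\le\lambda_0$ and $\nu\le\nu_0$, assume (9), and let $h$ be small. Then $\mathcal T=w^{n+1}\mathcal P(w^n)^{-1}$ satisfies*

$$
\|\mathcal Tv\|^2\le(1+Ck)\|v\|^2-\tfrac12\epsilon k\langle v,\Lambda v\rangle \tag{10}
$$

*for every $v$ supported on active points.*

*Proof.* Write $\tilde L_l=wL_lw^{-1}$. We first show that, for $v$ supported in $f>-f_0$,

$$
\langle v,(\tilde L_1+\Lambda\,\partial_tf)v\rangle\le-\tfrac12\epsilon\langle v,\Lambda v\rangle+C'\|v\|^2, \tag{11}
$$

where $C'$ is a constant of type $C$. Set $z=\Lambda^{1/2}v$ and $\Xi=\sum_j\|\delta_j^{p+1}v\|^2$.

*Transport terms.* We have $\sum mc_m(1+\delta_j)^m=1+O(1)\delta_j$, so (8) gives

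$$
wD_jw^{-1}=D_j-\Lambda\,\partial_jf+O(\Lambda)\delta_j+O(\lambda\Lambda).
$$

Since $A_1^j$ is symmetric and $D_j$ is antisymmetric, $\langle v,A_1^jD_jv\rangle=\frac12\langle v,[A_1^j,D_j]v\rangle$. The commutator is $O(\Gamma)$ by (9). We use (3) where $|f|\le f_0$. Where $f>f_0$ we have $\Lambda\le1$ for small $h$. It follows that

$$
\begin{aligned}
\langle v,(A_1^j\,wD_jw^{-1}+\Lambda\,\partial_tf)v\rangle\le{}&[-\epsilon+C_0(\vartheta+\lambda)]\|z\|^2+C\|v\|^2\\
&+C_0\|z\|\sum_j\|\Lambda^{1/2}\delta_jv\|.
\end{aligned}\tag{12}
$$

The last term accounts for the short waves that move the wrong way. Fourier transformation and the inequality $s\le\vartheta+\vartheta^{-p}s^{p+1}$, for $s\ge0$, give

$$
\|\delta_jz\|\le\vartheta\|z\|+\vartheta^{-p}\|\delta_j^{p+1}z\|.
$$

Also $\Lambda^{1/2}\delta_j^i\Lambda^{-1/2}=\delta_j^i+O(\lambda)$ for $i\le p+1$. Hence

$$
\|\Lambda^{1/2}\delta_jv\|\le(\vartheta+C_0\lambda\vartheta^{-p})\|z\|+\vartheta^{-p}\|\Lambda^{1/2}\delta_j^{p+1}v\|.
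$$

By Young's inequality and $\Lambda\le\lambda/h$, the last term of (12) is at most

$$
C_0(\vartheta+\lambda\vartheta^{-p})\|z\|^2+C_0\lambda\vartheta^{-2p-1}\,\Xi/h. \tag{13}
$$

*Dissipation.* We have $w^{\pm1}\delta_j^{p+1}w^{\mp1}=\delta_j^{p+1}+O(h\Lambda)$ and $h\Lambda^2\le\lambda\Lambda$. Therefore

$$
\langle v,wQw^{-1}v\rangle=\frac\sigma h\sum_j\langle w^{-1}\delta_j^{p+1}wv,\;w\delta_j^{p+1}w^{-1}v\rangle\ge\frac{\sigma\,\Xi}{2h}-C_0\lambda\|z\|^2. \tag{14}
$$

Choose first $\vartheta$ and then $\lambda_0$ small. Then (12)–(14) give (11).

*The time step.* Define

$$
Z=k\left(\tilde L_1+\Lambda\,\partial_tf+\tfrac12\epsilon\Lambda-C'\right)=O(\nu).
$$

By (11), the compression of $Z$ to functions supported in $f>-f_0$ has nonpositive symmetric part. If $v$ is supported in $f>0$ and $h$ is small, $\mathcal R(Z)v$ is unaffected by this compression. Strong stability then gives $\|\mathcal R(Z)v\|\le\|v\|$ for small $\nu$.

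Enlarge the constant in $\Gamma$ so that $\Gamma\ge C'$. By (9),

$$
k\tilde L_l=Z-k\Lambda\left(\partial_tf+\tfrac12\epsilon\right)+O(k\Gamma).
$$

The operator $w\mathcal Pw^{-1}$ is a noncommutative polynomial in the $k\tilde L_l$. It equals $\mathcal R(Z)$ when all its arguments are $Z$, and the coefficients of its linear terms sum to one. In its higher terms, each departure from $Z$ is multiplied by a factor $O(\nu)$. Thus

$$
w\mathcal Pw^{-1}=\mathcal R(Z)-k\Lambda\left(\partial_tf+\tfrac12\epsilon\right)+O\big(k(\Gamma+\nu\Lambda)\big).
$$

By (8), $w^{n+1}/w^n=1+k\Lambda\,\partial_tf+O(\nu k\Lambda)$. Since $\mathcal R(Z)=1+O(\nu)$, we obtain

$$
\begin{aligned}
\mathcal T&=\mathcal R(Z)-\tfrac12\epsilon k\Lambda+O\big(k(\Gamma+\nu\Lambda)\big),\\
\mathcal T^T\mathcal T&=\mathcal R(Z)^T\mathcal R(Z)-\epsilon k\Lambda+O\big(k(\Gamma+\nu\Lambda)\big).
\end{aligned}
$$

This gives (10), provided $\vartheta$ and $\nu_0$ were also chosen with $C_0(\vartheta+\nu_0)\le\epsilon/2$. ∎

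#### 3. The nonlinear error

Set

$$
f_*=\frac{2N}{\lambda_0}\,h\ln\frac1h,\qquad c=\frac{\lambda_0}2,\qquad\rho=\frac{\vartheta\lambda_0}4 .
$$

Let $w$ and $\tilde w$ be the weights (7) with $\lambda=\lambda_0$ and $\lambda=\lambda_0/2$. At ghost points, $w\le h^{2N}$ and $\tilde w\le h^N$. For both weights, $\Lambda\ge\lambda_0/4h$ where $f<f_*$. So (9) holds for both if

$$
|\delta_iA_l^j|+|A_l^j-A_1^j|\le
\begin{cases}Ch,&f\ge f_*,\\ Ch+\rho,&f<f_*.\end{cases} \tag{15}
$$

Let $e^n=u^n-U(t_n)$. We set the unused ghost values equal to $U$. Let $\gamma$ bound $|e^n|$ at ghost points for all $n$. We may take $\gamma\le C\mathfrak a$, and in case (i) also $\gamma\le\gamma_0+Ch^P$.

*The error equation.* Let $Y_l$ and $Y_l'$ be the stage values starting from $u^n$ and from $U(t_n)$. The $Y_l'$ are smooth, so $|\delta_iY_l'|+|Y_l'-Y_1'|\le Ch$. Take $A_l^j$ to be $A^j$ evaluated on $JY_l$. At stage $l$, the two right sides of (4) differ by

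$$
L_l(Y_l-Y_l')+\left[A^j(JY_l)-A^j(JY_l')\right]D_jY_l'+F(Y_l)-F(Y_l').
$$

By the mean value formula, the terms after the first are a linear operator applied to $Y_l-Y_l'$. Its coefficients and its reach in cells are bounded by $C$. Clipping cannot increase the distance to $U$ at an active point. Lemma 1 therefore gives, at each point active at level $n+1$,

$$
|e^{n+1}|\le|(\mathcal P+k\mathcal B)e^n|+C\mathfrak a\,kh^{2N}, \tag{16}
$$

where $\mathcal B$ also has coefficients and reach bounded by $C$.

*The induction hypothesis.* Let $v^n$ be $w^ne^n$ restricted to active points, so that $v^0=0$. We show by induction that

$$
\|v^n\|\le h,\qquad\text{and in case (i) also}\quad\max|e^n|\le\rho_1. \tag{17}
$$

The small constant $\rho_1$ is fixed below. Assume (17) up to level $n$.

*Verification of (15).* Within the reach of a point with $f\ge f_*$, all points are active and have $w\ge1/C$. There $|e^n|\le Ch$, and so $|Y_l-Y_l'|\le Ch$. This proves the first line of (15).

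In case (i), $|Y_l-Y_l'|\le C_0\rho_1$ everywhere. The second line follows if $\rho_1$ is a small enough multiple of $\rho$.

In case (ii), the components of $u^n$ lie in $[-B,B]$, so $|Y_l|\le C_0$. Then (5) gives $|\delta_iA_l^j|\le C_0(h+1/K)$. Next, $Y_l-Y_1$ is a sum of terms of size $C_0h$ and terms $\hat A\,\delta_j\hat Y$. Here $|\hat Y|\le C_0$, and $\hat A$ is a constant or one of the stage coefficients. The identity

$$
\hat A\,\delta_j\hat Y=\delta_j(\hat A\hat Y)-(\delta_j\hat A)(1+\delta_j)\hat Y
$$

and (5) give $|J(Y_l-Y_1)|\le C_0(h+1/K)$. The same bound follows for $A_l^j-A_1^j$. So the second line of (15) holds for $K\ge K_0=C_0/\rho$.

*The global estimate.* Multiply (16) by $w^{n+1}$, and split $e^n$ into its active and ghost parts. Lemma 2 applies to the active part. The conjugated operators are bounded on all grid functions, and there are at most $Ch^{-3}$ points. Hence

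$$
\|v^{n+1}\|\le(1+Ck)\|v^n\|+Ch^{-3/2}h^{2N}(\gamma+\mathfrak a k).
$$

Summing over at most $T/k$ steps, and using $N\ge4$, gives

$$
\|v^{n+1}\|\le C\mathfrak a\,h^{2N-5/2}\le C\mathfrak a\,h^{N+1}. \tag{18}
$$

This recovers the first part of (17). It also gives $|e^{n+1}|\le C\mathfrak a h^{N+1}$ where $f\ge f_*$.

*The estimate in the layer.* Fix a grid point $x_0$. Put $\omega=e^{-\mu|x-x_0|/h}$, using the periodic distance. The norm $\|\omega\|$ is bounded independently of $h$. Let $y^n$ be $\omega\tilde w^ne^n$ restricted to $0<f<f_*$.

On functions supported in this layer, Lemma 2 for $\tilde w$ gives

$$
\|\mathcal T\|^2\le1+Ck-\epsilon\nu\lambda_0/8\le(1-2\kappa)^2,\qquad\kappa=\epsilon\nu\lambda_0/64 .
$$

The coefficients and reach of $\mathcal T$ are bounded by $C_0$, so $\|\omega\mathcal T\omega^{-1}-\mathcal T\|\le C_0\mu$. Choose $\mu$ with $C_0\mu\le\kappa/2$. For small $h$, the term $k\mathcal B$ contributes at most another $\kappa/2$.

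Now split $e^n$ in (16) into its layer part, its ghost part, and its part in $f\ge f_*$. Using (18) for the last of these, we obtain

$$
\|y^{n+1}\|\le(1-\kappa)\|y^n\|+C_0\|\omega\|h^N\gamma+C\mathfrak a h^{N+1}.
$$

Since $y^0=0$, it follows that $\|y^{n+1}\|\le C_1h^N(\gamma+C\mathfrak ah)$. Here $C_1\ge1$ depends only on $C_0$ and $\kappa$. In the layer, $\tilde w\ge\frac12h^Ne^{cf/h}$. Evaluating at $x_0$, which was arbitrary, gives

$$
|e^{n+1}|\le2C_1(\gamma+C\mathfrak ah)\,e^{-cf/h}\qquad(0<f<f_*). \tag{19}
$$

With $\gamma_0=\rho_1/4C_1$, the bounds (18) and (19) recover the second part of (17). This closes the induction.

In case (i), every stage value that is used lies within $C_0\rho_1+Ch$ of $u$, at a point within $Ch$ of $\Omega$. For small $\rho_1$ we have $\zeta=1$ there, so the scheme we analyzed is the plain one.

Finally, the terms of $U$ with $i\ge N$ are $O(\mathfrak ah^N)$. So (18) and (19) give (6). ∎

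### C. Horizons

We now verify (E) for distorted black holes. The initial slice passes through the bifurcation sphere, so the excision surface must start beyond the throat.

**Proposition.** *Fix any $T>0$ and any sphere $|x|=r_e$ outside the throat, with Schwarzschild areal radius at least $3M$. There are $H^\mu$, $f$ and $a_0>0$ such that the data (1) with $|a|\le a_0$ give a smooth family satisfying (E), with $f>0$ on this sphere for $0\le t\le T$. For $a=0$, the coordinates near the sphere are the static isotropic ones.*

*Proof.* Let $(\tau,X)$ be Kruskal coordinates, with $X^2-\tau^2=(R/2M-1)e^{R/2M}$. On $\tau=0$ we have $R=2M\cosh^2(\eta/2)$, so there $X$ equals

$$
X_0(\eta)=\sinh(\eta/2)\exp\left[\tfrac12\cosh^2(\eta/2)\right].
$$

Choose a smooth $\chi>0$ with $0\le\chi'\le1$ and $\chi(X)=X$ for $X\ge\frac12$. For $t\ge0$, define coordinates by

$$
X=X_0(\eta)\cosh(t/4M),\qquad\tau=\chi(X)\tanh(t/4M).
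$$

At fixed $X$, $\tau$ has positive $t$ derivative, so the coordinates are regular. The slices are spacelike because $|\partial\tau/\partial X|<1$. They avoid the singularity because $\tau^2-X^2\le\frac14$. The coordinates are the static ones where $X_0\ge\frac12$, which includes $R\ge3M$. Let $H^\mu$ be $\Box x^\mu$ for this metric.

Put

$$
f_{\rm in}=2-\tanh(\tau+X)-(\tau-X),\qquad f_{\rm out}=V_0-(\tau+X)-\tanh(\tau-X).
$$

Each differential is a combination of the null covectors $d(\tau\pm X)$ with negative coefficients. It is therefore timelike, and each function decreases toward the future.

If $f_{\rm in}\le0$, then $\tau-X\ge1$, so the point is behind the event horizon. This forces $X,\tau\le\frac12$, and hence $f_{\rm out}>0$ when $V_0>2$. Thus $f=f_{\rm in}f_{\rm out}$ has the boundary property required in (E).

On $f\ge0$ we have $-3\le X\le V_0+1$. So $\Omega$ is compact and avoids $x=0$, and we may alter $f$ away from $\Omega$ to fit a periodic box. For large $V_0$, $f>0$ on the extraction sphere up to time $T$. This proves (E) for $a=0$.

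For $a\ne0$, keep the initial lapse and shift, and fix their time derivatives by the gauge condition. We use the standard Cauchy stability theorem [23]. On a compact region with spacelike future boundary, data close to those of a smooth solution of the reduced equations give a smooth solution on the whole region, depending smoothly on parameters. This solution is vacuum if the constraints and the gauge condition hold initially. Section II supplies such data, and the condition on $df$ is open. ∎

The last step applies to any smooth family of vacuum data through Schwarzschild, including rotating and nonaxisymmetric ones.

It also applies near every subextremal Kerr hole in Kerr–Schild coordinates. There a surface of constant $r$ between the two horizons is spacelike [8], and so is a large outer sphere shrinking at coordinate speed 2. The spin restriction of cubical excision is thus removed.

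### D. Radiation extraction

Let $u(a)$ be a family as in the theorem, with Schwarzschild background. The Zerilli function $\psi^{\ell m}$ of Refs. [1,24] is a smooth function of finitely many integrals over $|x|=r_e$. We assume, as holds in the Proposition for small $a$, that $f>0$, $R>2M$ and $\partial R/\partial r>0$ on this sphere. The mass parameter in the formula may be any smooth function of $a$ consistent with these conditions.

The integrands involve only $g$ and its first derivatives. The integrals therefore have the form

$$
\mathcal J=\oint\mathcal G(x,u),
$$

with $\mathcal G$ smooth, and no numerical differentiation is needed.

Let $I_h$ be a local polynomial interpolation of order $P$, bounded in the maximum norm. Let $\oint_h$ be a quadrature with positive weights and error $O(h^P)$ on smooth integrands. We compute $\psi_h^{\ell m}$ from

$$
\mathcal J_h=\oint\mathcal G(x,\bar u)+\oint_h\left[\mathcal G\big(x,\bar u+I_h(u^n-\bar u)\big)-\mathcal G(x,\bar u)\right].
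$$

**Corollary.** *With background subtraction, for each $(\ell,m)$ with $\ell\ge2$, and uniformly in $a$ and $t_n\le T$,*

$$
|\psi_h^{\ell m}-\psi^{\ell m}|\le C|a|h^P. \tag{20}
$$

*For every $N$, the average of the waveforms for amplitudes $a$ and $-a$ has error at most*

$$
Ca^2h^P+C_N|a|h^N. \tag{21}
$$

*Proof.* Near the sphere, $f$ is bounded below by a positive constant. By (18), replacing $u^n$ by $U$ changes $\psi_h^{\ell m}$ by $O(|a|h^N)$.

Let $\mathcal E(a)$ be the waveform error after this replacement. The function $U-u$ and its $a$ derivatives are $O(h^P)$. Interpolation and quadrature are linear and commute with $\partial_a$, so their errors have the same property. The chain rule gives $|\mathcal E'|+|\mathcal E''|\le Ch^P$. Also $\mathcal E(0)=0$, because $U=\bar u$ at $a=0$.

Hence $|\mathcal E(a)|\le C|a|h^P$ and $|\mathcal E(a)+\mathcal E(-a)|\le Ca^2h^P$. ∎

A mode excited at first order in $a$ is therefore obtained with error $O(h^P)$ relative to its peak, however small $a$ is.

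Some modes first appear at second order, such as $\ell=4$ for the $n=2$ data and $\ell=6$ for the $n=4$ data of Ref. [1]. By (21), their quadratic part is obtained with relative error $O(h^P)$ for all $|a|\ge h^{N-P}$, where $N$ may be as large as we wish.

## IV. Conclusions

We have proved that distorted black holes can be evolved on a 3D Cartesian grid, and their waveforms extracted, at the design order of the scheme. Reference [1] gave numerical evidence for three axisymmetric modes over about $40M$. The present result covers every multipole, needs no symmetry, has no intrinsic time limit, and gives an error that vanishes with the amplitude. Compared with earlier rigorous work on excision, it treats the nonlinear equations, explicit time stepping, and moving staircase boundaries of any shape.

The result has limits. For strong distortions and for binaries, (E) remains a hypothesis on the continuum solution and its gauge. In the Proposition, $a_0$ depends on $T$. We have not evaluated the constants, which may grow rapidly with $T$, and we do not claim that the scheme is more efficient than existing codes. We assume exact initial data and exact arithmetic, and we extract waves at finite radius.

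Mesh refinement, timelike outer boundaries and puncture gauges are not covered. The last of these would need a new idea, since their superluminal gauge modes can leave the horizon [11].
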